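\documentclass[12pt,oneside]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amssymb}
\usepackage[colorlinks=true,citecolor=blue]{hyperref}
\usepackage[scale=0.7]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\R}{\mathbb R}
\newcommand{\abs}[1]{\lvert #1 \rvert}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\begin{document}

\title{Borsuk's Conjecture and Mirror Symmetry}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove Borsuk's conjecture for every four-dimensional set with a hyperplane of symmetry. We also prove it, in all dimensions, for the sets of revolution about a subspace of dimension at most three.
\end{abstract}

\maketitle

\section{Introduction and preliminaries}\label{sec:intro}

In 1933 K. Borsuk \cite{Bo} asked whether every bounded subset of $\R^n$ with more than one point can be divided into $n+1$ parts of smaller diameter. The affirmative answer became known as Borsuk's conjecture. He proved it in the plane, and Perkal \cite{Pe} and Eggleston \cite{Eg} proved it in dimension three. Sixty years after the question was posed, Kahn and Kalai \cite{KK} found counterexamples in high dimensions, and a recent preprint of OpenAI \cite{OA} gives one in dimension nine. The first open case is $n=4$, where the conjecture asks for five parts. The best general bound is six. It has a computer-assisted proof by Tolmachev \cite{To}, who builds on \cite{ABPR} and reports an independent announcement by Chalmers.

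The conjecture is known for smooth convex bodies \cite{Ha} and for some sets with symmetries. Riesling \cite{Ri} proved it for centrally symmetric sets, and Rogers \cite{Ro} for sets with the symmetries of a regular $n$-simplex. Ko{\l}odziejczyk \cite{Ko} and Dekster \cite{De} proved it for bodies of revolution about a line. In these results the symmetry group fixes only a point or a line.

Here we allow the group to fix a subspace of dimension two or three. Our main result is that every bounded set in $\R^4$ with more than one point and with a hyperplane of symmetry can be divided into five parts of smaller diameter (Theorem \ref{thm:mirror}). The same proof gives the conjecture, in every dimension, for the sets of revolution about a plane or a three-dimensional subspace. It also shows that the symmetries of an $(n-2)$-simplex suffice in Rogers' theorem (Theorem \ref{thm:classes}). In the last section we treat a class of sets in $\R^4$ that need not have any symmetry. We do not settle the conjecture for arbitrary sets in $\R^4$.

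For a set with a mirror in $\R^4$, it is easy to find six parts: four for the section by the mirror and one for each side. The work lies in saving one part. To do so, we project one side into the mirror and then push each projected point away from the points diametral to it. The result still has diameter at most $1$, and every diameter keeps about $97\%$ of its length. This is just enough to apply the quantitative solution of Borsuk's problem in dimension three.

More about Borsuk's problem can be found in the survey \cite{Ka}, and more about its relation with bodies of constant width in the book \cite{MMO}.

We write $b(X)$ for the least number of sets of smaller diameter that cover $X$. Taking the closure preserves the diameter and the symmetries of $X$, so we may work with compact sets of diameter $1$. A \emph{diameter} is then a pair $xy$ of points with $\abs{x-y}=1$. A set that contains no such pair is \emph{independent}.

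\begin{lemma}\label{lem:cover}
Let $X$ be a compact set of diameter at most $1$. Suppose that $X$ is the union of $m$ independent sets, each of them open or closed in $X$. Then $X$ is the union of $m$ compact sets of diameter less than $1$.
\end{lemma}

\begin{proof}
A closed independent set has diameter less than $1$, so it has an independent open neighborhood. Thus we may assume that all $m$ sets are open. Every finite open cover of a compact metric space can be shrunk to a closed cover, and the members of this closed cover are compact and independent.
\end{proof}

We use the following known result. The case $k=1$ is trivial, the case $k=2$ is due to Gale \cite{Ga}, and the case $k=3$ is due to Tolmachev, Protasov and Voronov \cite{TPV}.

\begin{theorem}\label{thm:known}
Let $\beta_1=1/2$, $\beta_2=\sqrt3/2$ and $\beta_3=0.966$. For $k=1,2,3$, every subset of $\R^k$ of diameter at most $1$ is the union of $k+1$ sets of diameter at most $\beta_k$.
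\end{theorem}

The bound $0.966$ comes from partitions, found by computer, of truncations of Makeev's universal cover \cite{Ma}. The earlier bounds $0.9887$ of Gr\"unbaum \cite{Gr} and $0.98$ of Makeev would not suffice for our argument.

\section{Tame groups}\label{sec:tame}

In this section we use the symmetries of a set to remove from it a few open independent subsets, so that the remaining diameters are in a special position.

Let $E$ be a linear subspace of $\R^n$ of dimension $k<n$, and put $r=n-k$. We write $x=\bar x+x^\perp$ with $\bar x\in E$ and $x^\perp\in E^\perp$. If $\abs{x^\perp}\le1$, we define
$$s(x)=\sqrt{1-\abs{x^\perp}^2}.$$
This is the radius of the intersection of $E$ with the unit ball centered at $x$.

A finite group of isometries has a fixed point, which we take as the origin. So let $G$ be a nontrivial finite group of orthogonal transformations of $\R^n$. Its \emph{axis} is the subspace $E$ of points fixed by all of $G$. For $v\in E^\perp$, the sum of the vectors $gv$ lies in both $E$ and $E^\perp$. Hence
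\begin{equation}\label{eq:mean}
\sum_{g\in G}gv=0.
\end{equation}

We call $u,v\in E^\perp$ \emph{opposite} if $\ip uv\le\ip u{gv}$ for every $g\in G$. This relation is symmetric and closed. By \eqref{eq:mean}, no nonzero vector is opposite to itself.

\begin{lemma}\label{lem:average}
Let $X$ be a $G$-invariant set of diameter $1$, and let $x,y\in X$. Then $\abs{x^\perp}^2<1/2$ and
\begin{equation}\label{eq:strong}
\abs{\bar x-\bar y}^2\le s(x)^2+s(y)^2-1.
\end{equation}
If $xy$ is a diameter, then $x^\perp$ and $y^\perp$ are opposite.
\end{lemma}

\begin{proof}
For every $g\in G$ we have
$$1\ge\abs{x-gy}^2=\abs{\bar x-\bar y}^2+\abs{x^\perp}^2+\abs{y^\perp}^2-2\ip{x^\perp}{gy^\perp}.$$
Averaging over $G$ and using \eqref{eq:mean}, we obtain
$$\abs{\bar x-\bar y}^2+\abs{x^\perp}^2+\abs{y^\perp}^2\le1.$$
This is \eqref{eq:strong}. When $y=x$ the inequality is strict, because the identity contributes $0$ to the average. Therefore $\abs{x^\perp}^2<1/2$. Finally, if $\abs{x-y}=1$, then $\abs{x-gy}$ is largest when $g$ is the identity, which is the last assertion.
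\end{proof}

We say that $G$ is \emph{tame} if the unit sphere $S$ of $E^\perp$ can be covered by $r+1$ open sets, none of which contains two opposite vectors.

For example, let $r=2$ and let $G$ be generated by a rotation of order $m\ge4$ about $E$. Two opposite unit vectors make an angle of at least $\pi-\pi/m\ge3\pi/4$. Three open arcs slightly longer than $2\pi/3$ cover $S$, so $G$ is tame.

Our other examples are groups generated by reflections. Such a group has unit simple roots $\alpha_1,\dots,\alpha_r$, which form a basis of $E^\perp$, and a closed fundamental chamber
$$C=\{u\in E^\perp:\ip u{\alpha_i}\ge0\text{ for all }i\}.$$
If $v\in C$ and $g\in G$, then $v-gv$ is a nonnegative combination of the simple roots \cite[Section 1.12]{Hu}. The group is \emph{irreducible} if $E^\perp$ has no nonzero proper invariant subspace.

\begin{lemma}\label{lem:reflection}
Let $G$ be a finite reflection group. None of the half-spaces $\{u\in E^\perp:\ip u{\alpha_i}<0\}$ contains two opposite vectors, and any two opposite vectors in $C$ are orthogonal. If $G$ is irreducible, then it is tame.
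\end{lemma}

\begin{proof}
Let $u$ and $v$ be opposite. The reflection with root $\alpha_i$ gives
$$\ip uv\le\ip uv-2\ip u{\alpha_i}\ip v{\alpha_i}.$$
So $\ip u{\alpha_i}$ and $\ip v{\alpha_i}$ cannot both be negative.

Suppose now that $u,v\in C$. Then $\ip u{v-gv}\ge0$ for every $g\in G$. Since $u$ and $v$ are opposite, all the numbers $\ip u{gv}$ are equal, and by \eqref{eq:mean} they are zero. Thus $u$ is orthogonal to the whole orbit of $v$.

If $G$ is irreducible, every nonzero orbit spans $E^\perp$, so $u=0$ or $v=0$. Hence the compact set $C\cap S$ contains no opposite pair, and neither does a small open neighborhood of it in $S$. This neighborhood and the $r$ open hemispheres $\{u\in S:\ip u{\alpha_i}<0\}$ cover $S$.
\end{proof}

\begin{lemma}\label{lem:remove}
Let $X$ be a compact set of diameter $1$, invariant under a tame group with axis $E$. Then $X=U_1\cup\dots\cup U_r\cup Y$, where the sets $U_i$ are independent and open in $X$, the set $Y$ is compact, and every diameter in $Y$ has an endpoint in $E$.
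\end{lemma}

\begin{proof}
Let $S_0,\dots,S_r$ be an open cover of $S$ as in the definition of a tame group. For $0\le i\le r$, put
$$U_i=\{x\in X\setminus E: x^\perp/\abs{x^\perp}\in S_i\}.$$
These sets are open in $X$, and they are independent by Lemma \ref{lem:average}. The compact set $Y=X\setminus(U_1\cup\dots\cup U_r)$ satisfies $Y\setminus E\subset U_0$, so $Y\setminus E$ contains no diameter.
\end{proof}

\section{Shallow sets}\label{sec:shallow}

We must now divide the remaining set $Y$ into $k+1$ parts, as if it were contained in $E$. The group plays no role in this step.

Let $Y\subset\R^n$ be a compact set of diameter at most $1$ such that $\abs{x^\perp}^2<1/2$ for all $x\in Y$. We say that $Y$ is \emph{shallow} over $E$ if it has the following properties:
\begin{itemize}
\item[(A)] $\abs{\bar x-\bar y}\le s(x)+s(y)-1$ for all $x,y\in Y$,
\item[(B)] $\ip{x^\perp}{y^\perp}=0$ for every diameter $xy$ in $Y$, and
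\item[(C)] $\abs{\bar y-\bar z}^2\le s(y)^2+s(z)^2-1$ whenever $xy$ and $xz$ are diameters in $Y$ with $x\notin E$.
\end{itemize}

If every diameter in $Y$ has an endpoint in $E$, then (B) and (C) hold automatically. Note also the identity
\begin{equation}\label{eq:identity}
(s+t-1)^2=s^2+t^2-1+2(1-s)(1-t).
\end{equation}
Since $1/\sqrt2<s(x)\le1$ on $Y$, it shows that \eqref{eq:strong} implies (A).

For $x\in Y$, let $B_x$ be the closed ball in $E$ with center $\bar x$ and radius $1-s(x)$. Property (A) says that the set
$$T=\bigcup_{x\in Y}B_x\subset E$$
has diameter at most $1$. By (B), every diameter $xy$ in $Y$ satisfies
\begin{equation}\label{eq:edge}
\abs{\bar x-\bar y}^2=s(x)^2+s(y)^2-1>0.
\end{equation}
So it determines a unit vector $u(x,y)=(\bar x-\bar y)/\abs{\bar x-\bar y}$ in $E$.

We want to move $\bar x$ to the boundary of $B_x$, in a direction close to all the vectors $u(x,y)$ at once. Such a direction is supplied by the spherical form of Jung's theorem, which Bezdek and Kiss \cite{BK} applied in a similar way to the normal cones of bodies of constant width. We include the short argument.

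\begin{lemma}\label{lem:jung}
Let $Y$ be shallow over $E$, where $k=\dim E\ge1$, and let $x\in Y\setminus E$. There is a unit vector $m\in E$ such that every diameter $xy$ in $Y$ satisfies
$$\ip m{u(x,y)}\ge c(x),\qquad\text{where}\quad c(x)=\sqrt{1-\frac{k-1}{2k\,s(x)^2}}.$$
\end{lemma}

\begin{proof}
Put $s=s(x)$, and let $D$ be the compact set of all the vectors $u(x,y)$. We may assume that $D$ is not empty. If $xy$ and $xz$ are diameters in $Y$, then \eqref{eq:edge} and (C) give
$$2\ip{\bar x-\bar y}{\bar x-\bar z}=\abs{\bar x-\bar y}^2+\abs{\bar x-\bar z}^2-\abs{\bar y-\bar z}^2\ge2s^2-1>0.$$
By \eqref{eq:edge}, both $\abs{\bar x-\bar y}$ and $\abs{\bar x-\bar z}$ are at most $s$. Hence any two vectors of $D$ have inner product at least $\kappa=1-1/(2s^2)>0$.

Let $p$ be the point of the convex hull of $D$ nearest to the origin. Then $\abs p^2\ge\kappa>0$, and $\ip up\ge\abs p^2$ for all $u\in D$. So $p$ is a convex combination of vectors of $D$ that lie in the hyperplane $\{u\in E:\ip up=\abs p^2\}$. By Carath\'eodory's theorem in this hyperplane, we can write $p=\sum_{i=1}^k\lambda_iu_i$ with $u_i\in D$, $\lambda_i\ge0$ and $\sum\lambda_i=1$. Therefore
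$$\abs p^2\ge\kappa+(1-\kappa)\sum_{i=1}^k\lambda_i^2\ge\kappa+\frac{1-\kappa}k=c(x)^2,$$
and we take $m=p/\abs p$.
\end{proof}

\begin{theorem}\label{thm:shallow}
Let $Y$ be shallow over a subspace $E$ of dimension $k$. Then $Y$ is the union of $k+1$ compact independent sets in each of the following cases:
\begin{enumerate}
\item $k=3$, every diameter in $Y$ has an endpoint in $E$, and $s\ge6/7$ on $Y$;
\item $k\le2$ and every diameter in $Y$ has an endpoint in $E$;
\item $k\le2$ and $s\ge\sqrt3/2$ on $Y$.
\end{enumerate}
\end{theorem}

\begin{proof}
If $k=0$, then $Y$ is independent by \eqref{eq:edge}, so assume that $k\ge1$. We first assign to each point of $Y$ a set of images in $T$. We then show that images of diametral points are far apart, and finally we pull back a cover of $T$.

In the three cases, $c(x)^2$ is at least $59/108$, $1/2$ and $2/3$, respectively. Put $\gamma=0.73$, $\gamma=0.7$ and $\gamma=0.8$, respectively, so that $c(x)>\gamma$ for all $x\in Y\setminus E$.

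The only \emph{image} of a point of $Y\cap E$ is the point itself. An \emph{image} of a point $x\in Y\setminus E$ is any point
$$\bar x+(1-s(x))\,m,$$
where $m\in E$ is a unit vector such that
\begin{equation}\label{eq:admissible}
\ip m{u(x,y)}>\gamma\quad\text{for every diameter $xy$ in $Y$.}
\end{equation}
By Lemma \ref{lem:jung}, every $x\in Y$ has an image. All its images lie in $B_x\subset T$.

We claim that there is a constant $\delta>\beta_k$ such that $\abs{p-q}\ge\delta$ whenever $p$ and $q$ are images of the endpoints $x$ and $y$ of a diameter in $Y$.

In cases (1) and (2) we may assume that $y\in E$, so $q=y$. If also $x\in E$, then $\abs{p-q}=1$. Otherwise write $s=s(x)$ and $u=u(x,y)$. By \eqref{eq:edge} we have $\bar x-y=su$. Thus $p-q=su+(1-s)m$, where $\ip mu>\gamma$, and
\begin{equation}\label{eq:length}
\abs{p-q}^2=1-2s(1-s)(1-\ip mu)\ge1-2s(1-s)(1-\gamma).
\end{equation}
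In case (1) we have $2s(1-s)\le12/49$, so
$$\abs{p-q}^2\ge1-\frac{12}{49}\cdot0.27>0.9338>0.933156=\beta_3^2.$$
In case (2) we have $2s(1-s)\le1/2$, so $\abs{p-q}^2\ge0.85>\beta_2^2\ge\beta_k^2$.

In case (3), put $d=\abs{\bar x-\bar y}$. Then $1-d^2=\abs{x^\perp}^2+\abs{y^\perp}^2\le1/2$. We have $1-s(x)\ge\abs{x^\perp}^2/2$, and likewise for $y$. Since $u(y,x)=-u(x,y)$, it follows that
$$\abs{p-q}\ge\ip{p-q}{u(x,y)}\ge d+\gamma\,(2-s(x)-s(y))\ge d+0.4\,(1-d^2).$$
The last expression increases with $d$ on $[0,1]$. Hence it is at least $1/\sqrt2+0.2>0.9>\beta_2\ge\beta_k$. This proves the claim.

Since $T$ has diameter at most $1$, Theorem \ref{thm:known} covers it by $k+1$ sets of diameter at most $\beta_k$. Enlarge them to open subsets $V_0,\dots,V_k$ of $E$ of diameter less than $\delta$, and define
$$Y_i=\{x\in Y: x\text{ has an image in }V_i\}.$$
These sets cover $Y$, and by the claim they are independent. By Lemma \ref{lem:cover}, it only remains to show that they are open in $Y$.

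Let $x\in Y_i$ and let $x_j\to x$ in $Y$. If $x\in E$, then $x\in V_i$ and $s(x_j)\to1$. So $B_{x_j}\subset V_i$ for large $j$, and then $x_j\in Y_i$.

If $x\notin E$, choose a unit vector $m$ that satisfies \eqref{eq:admissible} and gives an image of $x$ in $V_i$. The same $m$ satisfies \eqref{eq:admissible} at $x_j$ for all large $j$. Indeed, otherwise a subsequence would have diameters $x_jy_j$ in $Y$ with $y_j\to y\in Y$ and $\ip m{u(x_j,y_j)}\le\gamma$. Then $xy$ would be a diameter with $\ip m{u(x,y)}\le\gamma$, a contradiction. Therefore, for large $j$, the point $\bar x_j+(1-s(x_j))m$ is an image of $x_j$ and lies in $V_i$. Again $x_j\in Y_i$.
\end{proof}

\section{Symmetric sets}\label{sec:symmetric}

We now put together the results of the last two sections.

\begin{theorem}\label{thm:tame}
Let $X\subset\R^n$ be a set of diameter $1$, invariant under a tame group whose axis $E$ has dimension $k$. Suppose that $k\le2$, or that $k=3$ and every point of $X$ is at distance at most $\sqrt{13}/7=0.515\ldots$ from $E$. Then $b(X)\le n+1$.
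\end{theorem}

\begin{proof}
We may assume that $X$ is compact. Write $X=U_1\cup\dots\cup U_r\cup Y$ as in Lemma \ref{lem:remove}. By Lemma \ref{lem:average} and \eqref{eq:identity}, we have $\abs{x^\perp}^2<1/2$ on $Y$ and property (A) holds. Every diameter in $Y$ has an endpoint in $E$, so $Y$ is shallow over $E$. When $k=3$, the hypothesis on the distance says that $s\ge6/7$ on $Y$.

By case (1) or (2) of Theorem \ref{thm:shallow}, the set $Y$ is the union of $k+1$ compact independent sets. Together with the $U_i$, they form a cover of $X$ by $r+k+1=n+1$ independent sets, each of them open or closed. Now apply Lemma \ref{lem:cover}.
\end{proof}

The condition on the distance holds whenever the group contains the map $\bar x+x^\perp\mapsto\bar x-x^\perp$, because then $2\abs{x^\perp}\le1$ for all $x\in X$. The simplest such group gives our main result.

\begin{theorem}\label{thm:mirror}
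Every bounded subset of $\R^4$ with more than one point that is symmetric about a hyperplane can be divided into five parts of smaller diameter.
\end{theorem}

\begin{proof}
Scale the set to have diameter $1$. The reflection in the hyperplane generates an irreducible reflection group, which is tame by Lemma \ref{lem:reflection}. Its axis is the hyperplane, of dimension three, and the set lies within distance $1/2$ of it. So Theorem \ref{thm:tame} applies.
\end{proof}

The regular simplex shows that five cannot be lowered.

\begin{theorem}\label{thm:classes}
Let $X\subset\R^n$ be a bounded set with more than one point. Then $b(X)\le n+1$ in each of the following cases:
\begin{enumerate}
\item $X$ is invariant under all rotations about a subspace of dimension at most three and codimension at least two;
\item $X$ is invariant under an irreducible finite reflection group whose axis has dimension at most two, such as the symmetry group of a regular $(n-2)$-simplex acting trivially on the orthogonal plane;
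\item $X$ is symmetric about $n-2$ mutually orthogonal hyperplanes, where $n\ge3$;
\item $n=4$ and $X$ is invariant under a rotation of finite order $m\ge4$ about a plane;
\item $n=5$ and $X$ is invariant under a rotation of finite order $m\ge4$, $m\ne5$, about a three-dimensional subspace.
\end{enumerate}
\end{theorem}

\begin{proof}
Assume that $X$ is compact and has diameter $1$. Cases (2) and (4) follow from Theorem \ref{thm:tame} and the examples of tame groups in Section \ref{sec:tame}.

In case (1), the rotations act transitively on the unit sphere of $E^\perp$, so $X$ is invariant under every orthogonal transformation of $E^\perp$. In particular, it is invariant under the symmetry group of a cube centered at the origin of $E^\perp$. This is an irreducible reflection group that contains $x^\perp\mapsto-x^\perp$, so Theorem \ref{thm:tame} applies.

In case (5) we only need to check the condition on the distance. If $m$ is even, then $\abs{x^\perp}\le1/2$. If $m$ is odd, then $m\ge7$ and the orbit of $x$ has diameter $2\abs{x^\perp}\cos(\pi/(2m))$. Since $\cos^2(\pi/14)>1-(\pi/14)^2>49/52$, we obtain $\abs{x^\perp}^2<13/49$.

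In case (3), let $G$ be generated by the $r=n-2$ reflections. Its axis $E$ is a plane, and $\abs{x^\perp}\le1/2$ on $X$. By Lemmas \ref{lem:average} and \ref{lem:reflection}, the $r$ open sets $\{x\in X:\ip x{\alpha_i}<0\}$ are independent. The rest of $X$ is the compact set $Y=\{x\in X:x^\perp\in C\}$. The same two lemmas show that $Y$ has property (B), and \eqref{eq:strong} gives (A) and (C). By case (3) of Theorem \ref{thm:shallow}, the set $Y$ is the union of three compact independent sets. Lemma \ref{lem:cover} gives $b(X)\le r+3=n+1$.
\end{proof}

Some bound on the dimension of the axis is necessary in Theorem \ref{thm:tame}. The counterexample of \cite{OA} is the set of rank-one orthogonal projectors on $\R^4$, which needs at least eleven parts. When scaled to diameter $1$, it lies on a sphere of radius $\sqrt{3/8}$ in $\R^9$. For any $r\ge1$, a regular $r$-simplex with unit edges has circumradius less than $\sqrt{1/2}$. So it can be placed in $\R^{10+r}$, orthogonally to the counterexample, with all its vertices at distance $1$ from all points of the counterexample. The union needs at least $11+(r+1)=n+2$ parts, where $n=10+r$. It is invariant under the symmetry group of the simplex, which is tame and has an axis of dimension ten.

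\section{Sets that contain a flat body of constant width}\label{sec:flat}

In the proof of Theorem \ref{thm:mirror}, the mirror provides property (A), keeps the set close to $E$, and makes each open side of $E$ independent. A body of constant width lying in $E$ can play the same role. We use the classical fact that a body $F$ of constant width $1$ in $E$ is the intersection of the unit balls of $E$ centered at the points of $F$ (see \cite{MMO}).

Let $X\subset\R^4$ be a compact set of diameter $1$. Suppose that it contains a three-dimensional body $F$ of constant width $1$, lying in a hyperplane $E$ through the origin.

\begin{lemma}\label{lem:flat}
Any two points $x,y\in X$ satisfy $\abs{\bar x-\bar y}\le s(x)+s(y)-1$. If they lie strictly on the same side of $E$, then $\abs{x-y}<1$.
\end{lemma}

\begin{proof}
Every $f\in F$ satisfies $\abs{x-f}\le1$, that is, $\abs{\bar x-f}\le s(x)$. In particular $s(x)\ge1/2$. It also follows that the ball of $E$ with center $\bar x$ and radius $1-s(x)$ lies within distance $1$ of every point of $F$. So this ball is contained in $F$, and the same holds for $y$. Since $F$ has diameter $1$, the first assertion follows.

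Suppose that $x$ and $y$ lie on the same side of $E$, at distances $a,b>0$ from it. Put $s=s(x)$ and $t=s(y)$. By \eqref{eq:identity},
$$\abs{x-y}^2\le(s+t-1)^2+(a-b)^2=1+2(1-s)(1-t)-2ab.$$
As $s,a>0$ and $s^2+a^2=1$, we have $0<1-s<a$. Likewise $0<1-t<b$. Hence the right-hand side is less than $1$.
\end{proof}

The width of $X$ in the direction orthogonal to $E$ is at most $1$. So, for one of the two closed half-spaces bounded by $E$, the part $Y$ of $X$ in that half-space lies within distance $1/2$ of $E$. By Lemma \ref{lem:flat}, the set $Y$ has property (A), every diameter in $Y$ has an endpoint in $E$, and the open set $X\setminus Y$ is independent. Thus $Y$ is shallow over $E$, with $s\ge\sqrt3/2>6/7$. By case (1) of Theorem \ref{thm:shallow}, it is the union of four compact independent sets. Lemma \ref{lem:cover} now gives $b(X)\le5$.

This applies, for example, to the four-dimensional bodies that Lachand-Robert and Oudet \cite{LO} build over a three-dimensional body of constant width. A body of constant width in $\R^n$ needs at least $n+1$ parts, by a theorem of Lenz \cite{Le}. We have therefore obtained the following result.

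\begin{theorem}\label{thm:flat}
If a set $X\subset\R^4$ of diameter $1$ contains a three-dimensional body of constant width $1$, then $b(X)\le5$. If, in addition, $X$ is a body of constant width, then $b(X)=5$.
\end{theorem}

\end{document}
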